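\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\cqfd{\hfill$\Box$}

\title{A short proof that injectivity is undecidable for cellular automata on the ternary heptagrid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In 2008, Margenstern stated and gave a proof of the following theorem: no algorithm decides whether a cellular automaton on the tiling $\{7,3\}$ of the hyperbolic plane has an injective global function. His proof draws an almost plane-filling path on the hierarchical tiling with which he settled the hyperbolic domino problem. In this paper, we prove the same theorem with no path, no hierarchy and no use of the hyperbolic domino problem. The only undecidability result we need is the textbook one on tilings of a quadrant with a prescribed corner.
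\end{abstract}
{\bf Keywords}: cellular automata, injectivity, heptagrid, undecidability

\section{Introduction}

The ternary heptagrid is the tiling of the hyperbolic plane by regular heptagons, three around each vertex. It is equipped with a central cell and with seven Fibonacci trees which span the other cells. A cellular automaton~$A$ on this grid is given by a finite table, and this table defines a {\bf global function}~$G_A$ on the set of all configurations. We give a new proof of the main theorem of Margenstern's paper~\cite{mminj}:

\begin{thm}\label{main}
It is undecidable, given the table of a cellular automaton~$A$ on the ternary heptagrid, whether $G_A$ is injective.
\end{thm}

The Euclidean version is due to Kari~\cite{kari94}. In his automaton, a cell holds a label, which never changes, and a bit. Where the labels are locally correct, the cell adds to its bit that of the next cell on a path. If two configurations have the same image, a difference between them propagates along this path and certifies the labels which it meets. The hard part is to force the path to cover large regions. Margenstern follows this plan in the hyperbolic plane, first with a partial result~\cite{mmpartial}, then in~\cite{mminj,mmabstract}, building on his solution of the domino problem~\cite{mmdomino}. The recent extension of Kari's reduction to a class of groups, by Barbieri and Bitar~\cite{bb}, also rests on space-filling paths.

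We keep Kari's labels and bits, but we change the rule. A cell {\it copies the bit of its father} and, if the labels are correct around it, adds the bit of one more neighbour. As a father has several sons, a difference must now propagate in several directions at once. It goes round a whole level of the grid, and then round all the following ones. Thus, with no path to guide it, it certifies the labels at all but finitely many cells. It remains to force a computation to start among the certified cells. For this, we use the fact that a level of odd length cannot be coloured alternately.

Two more ingredients come from earlier work. Laying out a computation from a prescribed tile of the hyperbolic plane goes back to Robinson~\cite{robinson}, and our layout is a variant of Margenstern's harp~\cite{mmharp}. The rule exploits the known fact that, on this grid, an injective global function need not be surjective, see~\cite{mminj,mmeden}; copying the state of the father is the simplest example.

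Section~2 describes the grid. Section~3 defines the labels. Section~4 defines the automaton and proves theorem~\ref{main}.

\section{The levels and the zones of the heptagrid}

\subsection{The neighbours of a cell}

We recall the standard coordinates, see~\cite{mmbook,mmhedlund}. The {\bf level}~$n$ is the set of cells at distance~$n$ from the central cell. For $n\geq1$, it is a cycle, which we orient counter-clockwise. We write $v^-$ and~$v^+$ for the cells just before and just after~$v$ on this cycle. An {\bf arc} is a run of consecutive cells of a level.

The {\bf sons} of the central cell are the seven cells of level~1, and they are {\bf white}. A white cell has three sons and a {\bf black} cell has two. In both cases, the first son is black and the others are white. For $n\geq1$, replacing each cell of level~$n$ by its sons, in order, gives level~$n+1$.

The neighbours $v_1,\dots,v_7$ of a cell~$v$ are numbered counter-clockwise, starting from its father~$u$. For the central cell, $v_1$ is an arbitrarily fixed neighbour. For the other cells, we have the following table, see for instance table~3 of~\cite{mmhedlund}.
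\[
\begin{array}{c|c|c|c|c|c|c|c}
 v & \ v_1\ & \ v_2\ & v_3 & v_4 & v_5 & v_6 & \ v_7\ \\ \hline
\text{white } & u & v^- & \text{ 1st son } & \text{ 2nd son } & \text{ 3rd son } & \text{ 1st son of } v^+ & v^+\\
\text{black } & u & u^- & v^- & \text{ 1st son } & \text{ 2nd son } & \text{ 1st son of } v^+ & v^+
\end{array}
\]
In particular, $v_4$ and $v_5$ are the last two sons of a non-central cell~$v$.

\begin{lem}\label{odd}
Infinitely many levels have an odd number of cells.
\end{lem}

\noindent
Proof. Let $\ell_n$ be the size of level~$n$. For $n\geq1$, level~$n+1$ has exactly $\ell_n$ black cells, so that $\ell_{n+2}=3\ell_{n+1}-\ell_n$. As $\ell_1=7$ and $\ell_2=21$, the parities repeat the pattern odd, odd, even. \cqfd

\subsection{The cellular automata}

A {\bf cellular automaton}~$A$ consists of a finite set of states~$Q$ and a table $f\colon Q^8\to Q$. A {\bf configuration}~$c$ assigns a state to each cell, and
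\[
G_A(c)(v)=f\bigl(c(v),c(v_1),\dots,c(v_7)\bigr).
\]
This is the definition of~\cite[section~5.1]{mmhedlund}, which \cite{mminj} follows, taken with the smallest neighbourhood; see also~\cite[section~3.2]{mmuniv}. Numbering the neighbours clockwise would only permute the arguments of~$f$.

In these papers, rotation invariance is an additional property which an automaton may have. It is not part of the theorem of~\cite{mminj}, and our automata do not have it. The injective, non-surjective automata mentioned in the conclusion of~\cite{mminj} do not have it either. Indeed, a rotation invariant automaton can be viewed as an automaton over a surface group, and over such a residually finite group injectivity implies surjectivity~\cite[chapter~3]{csc}.

\subsection{The zones and their blocks}

Let $o$ be any cell. We place a copy of $\mathbb N^2$ among its descendants by setting
\[
o(0,0)=o,\qquad o(i+1,0)=o(i,0)_4,\qquad o(i,k+1)=o(i,k)_5 .
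\]
The gaps between these cells are filled by {\bf blocks}. We set $B(i,0)=\{o(i,0)\}$ and $B(i,1)=\{o(i,1)\}$ and, for $k\geq1$, we let $B(i,k+1)$ be the set of all sons of the cells of~$B(i,k)$. The union of the blocks is the {\bf zone} with {\bf apex}~$o$. It consists of $o$ and of descendants of~$o$, and it contains the father of each of its cells other than~$o$. For $k\geq1$, the cell $o(i,k)$ is white, as it is the neighbour~5 of a cell.

\begin{lem}\label{blocks}
For each $j\geq0$, the blocks $B(j,0),B(j-1,1),\dots,B(0,j)$ are consecutive arcs, in this order, of the $j$-th level after that of~$o$. The last cell of $B(i,k)$ is $o(i,k)$.
\end{lem}

\noindent
Proof. For $j\leq1$, this holds because $o_4$ and $o_5$ are consecutive sons of~$o$. Assume it for some $j\geq1$. The last two sons of $o(j,0)$ form $B(j+1,0)$ and $B(j,1)$. They are followed by the sons of $B(j-1,1),\dots,B(0,j)$, which form $B(j-1,2),\dots,B(0,j+1)$. Finally, the sons of an arc end with the neighbour~5 of its last cell. \cqfd

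\begin{lem}\label{partition}
The grid can be partitioned into zones so that every level contains an apex, and so that the neighbours $1$ and~$7$ of the central cell are apexes.
\end{lem}

\noindent
Proof. Go through the cells level by level, starting from the central cell~$o$, and make a cell the apex of a new zone whenever it belongs to no earlier zone. If a new zone met an earlier one, its apex would lie on the line of ancestors joining a common cell to the earlier apex. It would then belong to the earlier zone. Hence the zones are disjoint.

A cell outside the zone of~$o$ whose father is in this zone must be an apex. This applies to $o_1$ and~$o_7$. For $i\geq1$, the cell $o(i,0)$ is white, by induction on~$i$, so it also applies to the first of its three sons, which lies on level~$i+1$. \cqfd

\section{Labels which force a tiling of the quadrant}

\subsection{The rules}

A {\bf tiling system} consists of a finite set~$T$ of {\bf tiles}, a tile $t_0\in T$ and two relations $H,V\subseteq T^2$. A {\bf solution} is a map $\tau\colon\mathbb N^2\to T$ such that, for all $i,k$,
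\[
\tau(0,0)=t_0,\qquad \bigl(\tau(i,k),\tau(i+1,k)\bigr)\in H,\qquad \bigl(\tau(i,k),\tau(i,k+1)\bigr)\in V.
\]
It is undecidable whether a given tiling system has a solution, see~\cite[section~5.6]{lp}. This is Wang's elementary origin-constrained problem~\cite{wang}: the corner tile forces the first row to spell the initial configuration of a Turing machine, and each further row spells the next configuration.

Fix a tiling system. A {\bf labelling} gives each cell~$v$ a tile $t(v)\in T$, a {\bf parity} $p(v)\in\{0,1\}$ and one of three {\bf kinds}: {\bf top}, {\bf node} or {\bf wire}. A top whose tile is~$t_0$ is called a {\bf seed}. The labelling is {\bf correct at}~$v$ if the following rules hold.
\begin{enumerate}
\item[(R1)] If $v$ is a top, then $v_4$ is a top, $v_5$ is a node and $(t(v),t(v_4))\in H$.
\item[(R2)] If $v$ is a node, then $v_3$ and $v_4$ are wires and $v_5$ is a node. If $v_1$ is a wire, then $v$ is a wire.
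\item[(R3)] If $v$ is a wire, then $t(v)=t(v_7)$.
\item[(R4)] If $v$ is not a wire, then $(t(v),t(v_5))\in V$; if, moreover, $v_7$ is not a top, then $(t(v_7),t(v_5))\in H$.
\item[(R5)] If $v$ is not a seed, then $p(v)\neq p(v_7)$.
\end{enumerate}
These rules involve only the labels of $v,v_1,\dots,v_7$. To check them, a cell need not know whether it is black, white or central.

In a zone, the {\bf standard kinds} are the following: the cells $o(i,0)$ are tops, the cells $o(i,k)$ with $k\geq1$ are nodes, and all other cells are wires. Here are the first four levels of a zone, with the blocks separated by bars.
\[
\begin{array}{l}
\mathtt{T}\\
\mathtt{T\mid N}\\
\mathtt{T\mid N\mid W\,W\,N}\\
\mathtt{T\mid N\mid W\,W\,N\mid W\,W\,W\,W\,W\,W\,W\,N}
\end{array}
\]

\subsection{From a labelling to a solution, and back}

\begin{lem}\label{sound}
If some labelling is correct at all but finitely many cells, then the tiling system has a solution.
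\end{lem}

\noindent
Proof. By lemma~\ref{odd}, there is a level $n\geq1$ of odd size such that the labelling is correct on all levels from~$n$ on. The parity cannot alternate all round an odd cycle, so, by~(R5), level~$n$ contains a seed~$o$.

The zone with apex~$o$ carries the standard kinds. Indeed, by~(R1), each $o(i,0)$ is a top and each $o(i,1)$ is a node. For $k\geq1$, the sons of the white cell $o(i,k)$ are its neighbours 3, 4 and~5, so that (R2) passes the standard kinds from $B(i,k)$ to $B(i,k+1)$.

Set $\tau(i,k)=t(o(i,k))$. By lemma~\ref{blocks} and~(R3), every cell of $B(i,k)$ has the tile $\tau(i,k)$. We have $\tau(0,0)=t_0$. The conditions on~$V$ follow from~(R4), and those on~$H$ for $k=0$ follow from~(R1). For the remaining ones, take $v=o(i+1,k)$. Then $v_5=o(i+1,k+1)$ and, by lemma~\ref{blocks}, $v_7$ belongs to $B(i,k+1)$, so that it is not a top. Hence (R4) gives $(\tau(i,k+1),\tau(i+1,k+1))\in H$. \cqfd

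\begin{lem}\label{complete}
If the tiling system has a solution, then some labelling is correct at every cell.
\end{lem}

\noindent
Proof. Let $\tau$ be a solution. In each zone of the partition of lemma~\ref{partition}, put the standard kinds, and put the tile $\tau(i,k)$ on all the cells of $B(i,k)$. Each apex is then a seed. On each level $n\geq1$, let the parity alternate, starting just after an apex and ending at this apex. Give the central cell any parity. This ensures~(R5).

Rules (R1), (R2), (R3) and the first part of~(R4) hold by the definition of the blocks and by lemma~\ref{blocks}. Note, for~(R2), that the neighbour~1 of the central cell is a top.

For the second part of~(R4), let $v=o(i,k)$. If $i\geq1$, then $t(v_7)=\tau(i-1,k+1)$ and $t(v_5)=\tau(i,k+1)$, and this pair is in~$H$. If $i=0$, then $v_7$ is a top and there is nothing to check. For the central cell, this comes from lemma~\ref{partition}. For another cell, $v$ ends the arc in which its zone meets its level. Hence $v_7$ begins the arc of a zone, and every such arc begins with a top. \cqfd

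\section{About the injectivity of the global function}

\subsection{The automaton}

A state of our automaton~$A$ consists of a label and a {\bf bit}, which makes $12\,|T|$ states. A configuration is thus a pair $(\lambda,x)$, where $\lambda$ is a labelling and $x$ assigns a bit to each cell. Let $e_\lambda(v)=1$ if $\lambda$ is correct at~$v$, and $e_\lambda(v)=0$ otherwise. We define $G_A(\lambda,x)=(\lambda,y)$, where
\begin{equation}\label{rule}
y(v)=x(v_1)+e_\lambda(v)\,x(v_2) \pmod 2 .
\end{equation}
All cells, the central one included, use the same table, and this table is computable from the tiling system.

\begin{lem}\label{spread}
If $G_A$ is not injective, then some labelling is correct at all but finitely many cells.
\end{lem}

\noindent
Proof. Two distinct configurations with the same image have the same labelling~$\lambda$. Let $\Delta$ be the non-empty set of the cells where their bits differ. Let $u\in\Delta$ and let $s$ be a son of~$u$. As $s_1=u$, the first term of~(\ref{rule}) at~$s$ differs in the two configurations. The second term must then differ too. Therefore:
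\begin{equation}\label{key}
\text{if $u\in\Delta$, then for every son $s$ of $u$, $\lambda$ is correct at $s$ and $s_2\in\Delta$.}
\end{equation}

Assume that $\Delta$ meets level~$n$. Then it contains this level. This is trivial for $n=0$. For $n\geq1$, the first son~$s$ of a cell $u\in\Delta$ of this level is black, so that $u^-=s_2\in\Delta$, and we can go round the cycle.

By~(\ref{key}), $\lambda$ is then correct on the whole of level~$n+1$. Moreover, for a white cell~$s$ of that level, $s^-=s_2\in\Delta$, so that $\Delta$ meets level~$n+1$. By induction, $\lambda$ is correct on every level after~$n$. \cqfd

\subsection{Proof of the main theorem}

Assume that the tiling system has a solution, and take the labelling~$\lambda$ of lemma~\ref{complete}. Then (\ref{rule}) reads $y(v)=x(v_1)+x(v_2)$ at every cell. The configuration with the labelling~$\lambda$ and all bits~0 has the same image as the one with the labelling~$\lambda$ and all bits~1. Hence $G_A$ is not injective.

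Conversely, if $G_A$ is not injective, the tiling system has a solution by lemmas~\ref{spread} and~\ref{sound}.

An algorithm for injectivity would therefore decide whether a tiling system has a solution. This proves theorem~\ref{main}. \cqfd

\subsection{A variant which does not use the finiteness of the levels}

The proof above is complete. We add that, if one grants the theorem on which \cite{mminj} is built, the same idea replaces the path in a few lines. This theorem says that it is undecidable whether copies of the elements of a finite set~$S$ of heptagons with coloured sides can tile the heptagrid with matching colours~\cite{mmdomino}. An independent solution of the hyperbolic domino problem is due to Kari~\cite{kari07}.

Given~$S$, let a label consist of a name in $\{1,\dots,29\}$ and of a list of seven pairs (name, colour). The names in the list must be distinct, and its colours, in order, must be those of a copy of an element of~$S$. Call a labelling correct at~$v$ if, for each~$i$, the $i$-th pair of~$v$ is (name of~$v_i$, $\gamma$) for a colour~$\gamma$ such that (name of~$v$, $\gamma$) is in the list of~$v_i$. Two adjacent correct cells give the same colour to their common side. Conversely, a tiling by~$S$ yields a labelling which is correct everywhere: as 28 other cells lie within distance~2 of a cell, the names can be chosen greedily so that they differ within this distance.

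Now replace $x(v_2)$ by $x(v)$ in~(\ref{rule}). If $S$ tiles the grid, the two constant assignments of bits again have the same image. If the automaton is not injective, then (\ref{key}) holds with $s$ in place of~$s_2$, so that some labelling is correct at all the proper descendants of some cell. These cells cover an angular sector, hence balls of every radius, and $S$ tiles the grid by compactness.

\section{Conclusion}

In Kari's rule, a difference between two configurations is handed to a single cell, and this is why a plane-filling path is needed. On the heptagrid, each son of a cell can impose a condition of its own, and one local rule makes the difference cover all but a finite part of the plane.

The argument relies on each cell knowing its father, as it does in the model of theorem~\ref{main}. It says nothing about the narrower class of rotation invariant automata, nor about automata over surface groups, which belong to the setting of~\cite{bb}. We do not know whether a proof without paths exists there.

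\end{document}
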